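# Convergence of the finite element SIMP method to the black-and-white optimum in linear elasticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We ask whether the solid isotropic material with penalization method (SIMP) solves the problem for which it was designed: finding the stiffest black-and-white structure of given volume. Existing convergence results keep the regularization fixed, so their limit is a model with gray material and an artificial length scale. We let the filter radius vanish with the mesh size and allow it to remain a fixed, sufficiently large number of elements. In two and three dimensions, we prove that the discrete optimal compliance converges to the black-and-white infimum for all data if and only if the exponent is at least an explicit critical value. In that case the rounded discrete minimizers are asymptotically optimal for the exact equations of elasticity. We also prove convergence of the standard planar scheme with bilinear elements, exponent 3, Poisson ratio 0.3 and a filter radius of 1.5 elements. Without the filter, that scheme fails for every exponent.

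## 1 Introduction

Topology optimization seeks the layout of material that makes a structure perform best. Its model problem is to place a given volume of an elastic solid in a domain so that the compliance is least. Every point is either solid or void, and we call such designs *black-and-white*. The infimum $J^*$ of the compliance is in general approached only by ever finer microstructures, and it is characterized by homogenization [1, 2].

Most computations use SIMP [7] instead. One admits gray densities $0\le\rho\le1$, smooths them with a filter of radius $r$, raises the result to a power $p$ to obtain a stiffness, and discretizes with finite elements (FE) of size $h$. The exponent is usually $3$. The radius is commonly specified in elements, so that it shrinks under refinement.

This procedure can create stiffness that no real structure has, in two ways. The gray material need not correspond to any composite. In addition, conforming elements are too stiff, and when $r/h$ is fixed this error does not vanish for designs that vary on the scale of the filter. An optimizer can exploit either defect.

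The available analysis, of which Papadopoulos [17] gives the most complete account, fixes the regularization and sends $h\to0$. It compares the discrete problem with the regularized SIMP model. Our goal is to compare it with the black-and-white problem itself. For an explicit critical exponent $p^*$, we show the following.

- If $p\ge p^*$, $r\to0$ and $r\ge R_0h$ for a fixed constant $R_0$, then the discrete optimal compliance converges to $J^*$. The exact compliance of the rounded minimizers also converges to $J^*$, and the FE strains are asymptotically exact.
- The same holds for bilinear elements with one load, $p=3$, Poisson ratio $\nu=0.3$ and a filter radius of $1.5$ elements.
- If $p<p^*$, or if bilinear elements are used without a filter, then there are data for which the discrete optimum stays strictly below $J^*$.

The proof uses one defect to control the other. We test the discrete problem with a Hashin–Shtrikman polarization proportional to the void fraction $1-\tilde\rho$, where $\tilde\rho$ is the filtered density. For $p\ge p^*$ the penalization leaves a surplus of compliance with density at least a multiple of $\tilde\rho(1-\tilde\rho)^2$. The artificial FE stiffness is bounded by the same quantity times $C(h/r)^2$. Thus an oscillation that exploits the mesh creates enough gray to cancel the gain.

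Section 2 introduces the model and the critical exponent, reviews the literature and discusses implications. Section 3 describes the discretization, states Theorems 3.1–3.3 and proves them. Section 4 concludes. The auxiliary results are proved in Appendix A.

## 2 The SIMP model

### 2.1 Variational form

Let $\Omega\subset\mathbb R^d$, $d\in\{2,3\}$, be a bounded connected Lipschitz polygon or polyhedron. Let $V$ be a closed subspace with $H^1_0(\Omega)^d\subset V\subset H^1(\Omega)^d$. This covers the mixed boundary conditions of [17]. We consider $n\ge1$ loads $l_1,\dots,l_n\in V^*$ that vanish on the rigid motions in $V$. The Lamé coefficients satisfy $\mu>0$ and $\lambda\ge0$.

Let $\mathbb S$ be the space of $n$-tuples of symmetric $d\times d$ matrices, with the energy inner product
$$\langle e,e'\rangle=\sum_{i=1}^n\big(2\mu\,e_i:e_i'+\lambda\operatorname{tr}e_i\operatorname{tr}e_i'\big),\qquad |e|^2=\langle e,e\rangle .$$
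Operators on matrices act componentwise on $\mathbb S$. The inner product and norm of $L^2(\Omega;\mathbb S)$ are $(\cdot,\cdot)$ and $\|\cdot\|$. For scalar functions, $\|\cdot\|$ is the usual $L^2$ norm.

Write $D$ for the symmetric gradient and put $E=D(V^n)$. Korn's inequality gives $\|\mathbf v\|_{H^1}\le C\|D\mathbf v\|$ for $\mathbf v\in V^n$ orthogonal to the rigid motions in $V$. Hence $E$ is closed, and there is a unique $e^\circ\in E$ with $\sum_il_i(\mathbf v_i)=(e^\circ,D\mathbf v)$ for all $\mathbf v\in V^n$. Let $P$ be the orthogonal projection onto $E$.

Fix a void stiffness $\varepsilon\in(0,1)$ and an exponent $p\ge1$, and set
$$k(\rho)=\varepsilon+(1-\varepsilon)\rho^p,\qquad \kappa=\frac1{1-\varepsilon}.$$
The total compliance of a density $\rho:\Omega\to[0,1]$ is
$$J(\rho)=\max_{e\in E}\Big\{2(e^\circ,e)-\int_\Omega k(\rho)|e|^2\Big\}.\tag{2.1}$$
The maximizer $e(\rho)$ is the elastic strain. It satisfies $P(k(\rho)e(\rho))=e^\circ$ and $J(\rho)=(e^\circ,e(\rho))$. Testing with $e(\rho)-e$ gives
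$$\varepsilon\|e(\rho)-e\|\le\|k(\rho)e-\sigma\|\qquad\text{whenever }e\in E\text{ and }P\sigma=e^\circ .\tag{2.2}$$
In particular, $J$ is continuous under $L^1$ convergence of densities.

### 2.2 The black-and-white problem

For a volume fraction $\gamma\in(0,1)$, define
$$J^*=\inf\Big\{J(\chi):\ \chi\in L^\infty(\Omega;\{0,1\}),\ \int_\Omega\chi\le\gamma|\Omega|\Big\}.\tag{BW}$$
This number does not depend on $p$.

For $\xi\ne0$, let $\Pi_\xi$ be the orthogonal projection, in the energy inner product, onto the symmetrized products $\{\mathbf a\odot\xi:\mathbf a\in\mathbb R^d\}$. Let $\mathcal K$ be the convex hull of these projections. For $\theta\in[0,1]$ and $T\in\mathcal K$, put
$$B(\theta,T)=I-(1-\theta)(\kappa I-\theta T)^{-1}.$$
The form $\langle Be,e\rangle$ is the effective energy of a sequential laminate with solid fraction $\theta$ [13]. For measurable fields $\theta$ and $T$, define $J(\theta,T)$ by (2.1) with $\langle B(\theta,T)e,e\rangle$ in place of $k(\rho)|e|^2$.

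We use one result from homogenization. It combines the lamination formula, the local character of the G-closure and the independence of H-limits from boundary conditions.

**Theorem 2.1** ([13]; [1, Secs. 1.4, 2.1 and 2.3]). *For measurable $\theta:\Omega\to[0,1]$ and $T:\Omega\to\mathcal K$, there are $\chi_j\in L^\infty(\Omega;\{0,1\})$ with $\chi_j\overset*\rightharpoonup\theta$ and $J(\chi_j)\to J(\theta,T)$.*

Set $J^{\rm rel}(\theta)=\inf_TJ(\theta,T)$. Applying the theorem to $s\theta$ and letting $s\uparrow1$ gives
$$J^*\le J^{\rm rel}(\theta)\qquad\text{whenever }\int_\Omega\theta\le\gamma|\Omega| .\tag{2.3}$$

### 2.3 The critical exponent

**Definition 2.1.** For $\eta\in\mathbb S$, let $g(\eta)=\min_{|\xi|=1}|\Pi_\xi\eta|^2$. Define
$$t=\max_{|\eta|=1}g(\eta),\qquad p^*=\frac1{1-(1-\varepsilon)t}.$$

**Proposition 2.1.** *Let $n_d=d(d+1)/2-1$, and put*
$$t_{\rm b}=\frac{d\lambda+2\mu}{d(\lambda+2\mu)},\qquad t_{\rm s}=\frac{d-t_{\rm b}}{n_d}.$$
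*Then $0<t_{\rm b}\le t\le\max(t_{\rm b},t_{\rm s})<1$. If $n=1$, then $t=t_{\rm b}$. If $n\ge n_d$, then $t=\max(t_{\rm b},t_{\rm s})$. Moreover, for $n=1$,*
$$(\lambda+2\mu)\,g(\eta)=\min_{|\xi|=1}|\sigma\xi|^2,\qquad\text{where }\sigma=2\mu\eta+\lambda(\operatorname{tr}\eta)I.\tag{2.4}$$

As $\varepsilon\downarrow0$, the exponent $p^*$ increases to the following values.

| | $n=1$ | $n\ge n_d$ |
|---|---|---|
| plane stress, $\nu=\frac{\lambda}{\lambda+2\mu}$ | $\frac2{1-\nu}$ | $\max\{\frac2{1-\nu},\frac4{1+\nu}\}$ |
| $d=3$, $\nu=\frac{\lambda}{2(\lambda+\mu)}$ | $\frac{3(1-\nu)}{2(1-2\nu)}$ | $\max\{\frac{3(1-\nu)}{2(1-2\nu)},\frac{15(1-\nu)}{7-5\nu}\}$ |

### 2.4 Literature review

We address three questions.

- **(P1)** For which exponents does the discrete SIMP optimum converge to (BW)?
- **(P2)** Must the mesh resolve the filter, in the sense that $h/r\to0$, or does a fixed stencil suffice?
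- **(P3)** Are the rounded discrete minimizers nearly optimal for the exact equations?

Theorems 3.1 and 3.3 answer (P1), and Theorems 3.1 and 3.2 answer (P2) and (P3). The closest earlier results known to us are the following.

*Fixed regularization.*

- Petersson and Sigmund [18] proved FE convergence under slope constraints, and Bourdin [9] did so for density filters. Papadopoulos [17] studies the strong approximation of every isolated local minimizer. In each case the limit depends on $p$ and on the regularization length.

*The exponent.*

- Bendsøe and Sigmund [8] determined when the power law obeys the Hashin–Shtrikman bounds [14], and realized gray materials numerically by microstructures. The last column of the table is their condition. Their comparison concerns the material law and involves no discretization error.
- Amstutz [4] related cubic interpolation to the topological derivative.
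- Rietz [19] and Martínez [16] proved, under additional hypotheses, that large exponents give black-and-white solutions of a fixed finite-dimensional problem.

*Relaxation and discretization.*

- The optimal energy bounds, and their attainment by laminates, are due to Francfort and Murat [13], Avellaneda [6], and Allaire and Kohn [3]. Tyburec, Stingl and Ma [22] impose such bounds as constraints in free material optimization.
- Casado-Díaz, Castro, Luna-Laynez and Zuazua [11] proved convergence of unrelaxed discrete designs to the relaxed problem in one dimension.
- Díaz and Sigmund [12] discovered the artificial stiffness of FE checkerboards; see also [15]. Theorem 3.3(b) rests on their observation.

The polarization principle used below is that of [14], and its localized Fourier form goes back to Tartar [21]. The new ingredient is the absorption of the FE error by the penalization, down to the critical exponent.

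### 2.5 Implications

**2.5.1 The exponent three.** The choice $p=3$ is regarded as a magic number [17, 20]. For one load, in plane stress and in three dimensions, it gives a convergent method for all data and all $\varepsilon$ exactly when $\nu\le1/3$. In plane stress with $\nu=0.3$ and $\varepsilon\to0$, the critical value is $20/7$ for one load and $40/13$ for two or more. Thus $p=3$ suffices in the first case and narrowly fails in the second.

**2.5.2 Checkerboard.** At a fixed filter radius, the filtered density has no checkerboards because it is uniformly Lipschitz. Here no such bound holds, and the designs may develop ever finer microstructure. Nevertheless, oscillations on the scale of the mesh disappear from the minimizers (Theorem 3.1(iv)).

**2.5.3 Nearly incompressible materials.** As $\lambda/\mu\to\infty$, we have $p^*\to1/\varepsilon$. The usual exponents therefore fail near the incompressible limit. The example in Theorem 3.3(a) uses the exact compliance, so a locking-free element does not repair this failure.

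## 3 Finite element approximation

We make two assumptions on the discretization.

- **(D1)** The meshes $\mathcal T_h$ are conforming and shape regular, and consist of simplices or of axis-parallel boxes. The largest cell diameter is $h$.
- **(D2)** The FE space $V_h\subset V$ contains the continuous piecewise linear (on boxes, multilinear) fields that vanish on $\partial\Omega$. Moreover, $\operatorname{dist}_{H^1}(\mathbf v,V_h)\to0$ for every $\mathbf v\in V$.

Let $P_h$ be the orthogonal projection onto $E_h=D(V_h^n)$. Then $P_h\to P$ strongly. Define $J_h(\rho)$ by (2.1) with $E_h$ in place of $E$. The maximizer is the strain of the FE solution, and $J_h\le J$.

### 3.1 FE assumptions on the density filter

- **(F1)** The kernel $f:\mathbb R^d\to[0,\infty)$ is Lipschitz, vanishes outside the unit ball, and satisfies $f(0)>0$.
- **(F2)** The radius $r=r_h$ tends to zero as $h\to0$.

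Let $x_K$ be the centroid of a cell $K$. For a piecewise constant $\rho_h$ with values $\rho_K$, we use the filter of [9, 10] in the form implemented in [5]:
$$(F_h\rho_h)|_{K'}=\frac{\sum_K|K|\,f\big((x_{K'}-x_K)/r\big)\,\rho_K}{\sum_K|K|\,f\big((x_{K'}-x_K)/r\big)}.$$
We write $\tilde\rho_h=F_h\rho_h$. Its oscillation on the scale of the mesh is
$$\omega_h(x)=\operatorname*{ess\,sup}_{x'\in\Omega,\ |x'-x|\le h}|\tilde\rho_h(x')-\tilde\rho_h(x)|^2 .$$

### 3.2 FE discretized optimization problem

The discrete problem is
$$J_h^*=\min\Big\{J_h(F_h\rho_h):\ 0\le\rho_h\le1,\ \int_\Omega F_h\rho_h\le\gamma|\Omega|\Big\}.\tag{SIMP$_h$}$$

**Definition 3.1.** A sequence of admissible designs is *asymptotically optimal* if $J_h(\tilde\rho_h)-J_h^*\to0$. We denote its FE displacements by $\mathbf u_h$ and its *rounded designs* by $\chi_h=\mathbf 1_{\{\tilde\rho_h>1/2\}}$.

### 3.3 The main results

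**Theorem 3.1 (First main theorem: convergence).** *Assume (D1), (D2), (F1) and (F2). There is a constant $R_0$, depending only on $d$, $\lambda/\mu$, $f$ and the shape regularity, such that the following hold if $p\ge p^*$ and $r_h\ge R_0h$.*

*(i) Every sequence of designs with $\tilde\rho_h\overset*\rightharpoonup\theta$ satisfies $\liminf J_h(\tilde\rho_h)\ge J^{\rm rel}(\theta)$.*

*(ii) $J_h^*\to J^*$.*

*(iii) Along every asymptotically optimal sequence,*
$$J(\chi_h)\to J^*,\qquad\|D\mathbf u_h-e(\chi_h)\|\to0,$$
*and every weak-$*$ limit $\theta$ of $\tilde\rho_h$ satisfies $J^{\rm rel}(\theta)=J^*$.*

*(iv) If $J^*>J(1)$, then such a sequence also satisfies*
$$\|\tilde\rho_h-\chi_h\|_{L^1(\Omega)}\to0,\qquad\int_\Omega\omega_h\to0 .$$
*In particular, $\int_\Omega\chi_h\le\gamma|\Omega|+o(1)$.*

The condition in (iv) says that the volume constraint matters. No regularity, uniqueness or isolation of minimizers is assumed, and $R_0$ does not depend on $\varepsilon$.

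By the *bilinear setting* we mean that $d=2$, $\Omega$ is a union of squares of the unit grid, $\mathcal T_h$ is the uniform grid of side $h_0=1/N$, and $V_h$ consists of bilinear elements satisfying (D2).

**Theorem 3.2 (Second main theorem: the standard scheme).** *In the bilinear setting, let $n=1$, $0\le\nu=\lambda/(\lambda+2\mu)\le0.3$ and $p\ge3$. Let $f(x)=\max(1-|x|,0)$ and $r=1.5\,h_0$. Then (i)–(iv) hold for every $\varepsilon\in(0,1)$.*

**Theorem 3.3 (Third main theorem: sharpness).** *Let $V=H^1(\Omega)^d$. Apply the uniform tractions for which $e^\circ$ is a constant $\eta_0$ with $|\eta_0|=1$ and $g(\eta_0)=t$.*

*(a) If $1\le p<p^*$ and $\gamma$ is close enough to $1$, then $\sup_hJ_h^*<J^*$ for any choice of filter radii. If the radii satisfy (F2) and $r_h\ge R_0h$, then every asymptotically optimal sequence satisfies $\liminf\int_\Omega\tilde\rho_h(1-\tilde\rho_h)>0$.*

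*(b) In the bilinear setting, let $F_h$ be the identity and $\gamma=1/2$. Then, for every $p\ge1$,*
$$\limsup_{h\to0}J_h^*\le\frac{2|\Omega|}{1+\varepsilon}<\frac{2\kappa-t}{2\kappa-t-1}\,|\Omega|\le J^* .$$

For one load, $\nu=0.3$ and $\varepsilon\to0$, the two bounds in (b) are $2|\Omega|$ and $\frac{27}7|\Omega|$.

The same argument covers the $W^{1,q}$-penalty considered in [17] and the limit of true voids.

**Corollary 3.1.** *(a) Let $p\ge p^*$ and $q\in(1,\infty)$. On quasi-uniform simplicial meshes, take continuous piecewise linear densities and replace the filter by the penalty $\beta_h\|\nabla\rho_h\|_{L^q}^q$. If $\beta_h\to0$ and $\beta_hh^{-q}\to\infty$, then (ii)–(iv) hold for the minimizers.*

*(b) In Theorem 3.1 with $p\ge1/(1-t)$, or in Theorem 3.2, let $\varepsilon=\varepsilon_h\to0$ at any rate. Then $J_h^*\to\lim_{\varepsilon\to0}J^*(\varepsilon)$.*

### 3.4 Auxiliary results

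For $\rho\in[0,1]$ and $w=1-\rho$, define
$$G(\rho)=\rho w^2,\qquad S(\rho)=\kappa\Big(w-\frac{w^2}{1-\rho^p}\Big)-t\rho w,\qquad S(1)=0 .$$
Both functions are continuous and vanish at $0$ and $1$. The function $S$ is the surplus mentioned in the introduction.

Given densities $\tilde\rho_h$, put $w_h=1-\tilde\rho_h$. After extracting a subsequence, we may assume that, weakly-$*$ in $L^\infty(\Omega)$,
$$w_h\rightharpoonup m=1-\theta,\quad w_h^2\rightharpoonup m_2,\quad G(\tilde\rho_h)\rightharpoonup\overline G,\quad S(\tilde\rho_h)\rightharpoonup\overline S,\quad\omega_h\rightharpoonup\overline\omega .\tag{3.1}$$
Note that $m^2\le m_2\le m$.

**Lemma 3.1 (Surplus).** *If $p\ge p^*$, then $S\ge c_0G$ with $c_0=\min(t/2,1-t)$. If $p\ge3$, then $S\ge(\frac23-t)\rho w+\frac13G$.*

**Lemma 3.2 (Optimal laminates).** *For every measurable $\theta=1-m:\Omega\to[0,1]$ there is $\eta^*\in L^2(\Omega;\mathbb S)$ such that*
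$$J^{\rm rel}(\theta)=\|P(e^\circ+m\eta^*)\|^2-\int_\Omega\big(\kappa m|\eta^*|^2-m\theta\,g(\eta^*)\big).\tag{3.2}$$
*If $\int_\Omega\theta\le\gamma|\Omega|$ and $J^{\rm rel}(\theta)=J^*>J(1)$, then $\eta^*\neq0$ a.e. on $\{\theta>0\}$.*

**Lemma 3.3 (Filtered oscillations are gray).** *There are $R_1$ and $C_1$, depending only on $d$ and $f$, such that if $r_h\to0$ and $r_h\ge Rh$ with $R\ge R_1$, then $\overline\omega\le C_1R^{-2}\,\overline G$ a.e.*

**Lemma 3.4 (Upper bound).** *Under (F1) and (F2), $\limsup J_h^*\le J^*$.*

### 3.5 FE analysis: the lower bound

In this subsection $\tilde\rho_h$ is any sequence of piecewise constant or continuous densities satisfying (3.1). We first estimate the energy released by its oscillations, and the part of that energy which the FE space misses.

**Proposition 3.1.** *For $\eta\in L^2(\Omega;\mathbb S)$, let $\tau_h=(w_h-m)\eta$. Then*
$$\liminf\|P\tau_h\|^2\ge\int_\Omega g(\eta)(m_2-m^2),\tag{3.3}$$
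$$\limsup\|(P-P_h)\tau_h\|^2\le C_0\int_\Omega\overline\omega\,|\eta|^2,\tag{3.4}$$
*where $C_0$ depends only on $d$, $\lambda/\mu$ and the shape regularity.*

*Proof.* All terms are continuous in $\eta\in L^2$, uniformly in $h$. By density we may take a finite sum
$$\eta=\sum_j\psi_j\eta_j,\tag{3.5}$$
where the $\eta_j\in\mathbb S$ are constant and the $\psi_j\in C_c^\infty(\Omega)$ have disjoint supports. Choose $\zeta_j\in C_c^\infty(\Omega;[0,1])$, also with disjoint supports, such that $\zeta_j=1$ near $\operatorname{supp}\psi_j$. We suppress the index $h$ on the functions constructed next.

*Step 1: correctors.* Let $Q$ be an open cube containing $\overline\Omega$. Extend $z_j=\psi_j(w_h-m)$ by zero to $Q$, and then periodically. Let $\boldsymbol\varphi_j$ be the periodic field of mean zero with
$$(D\boldsymbol\varphi_j-z_j\eta_j,D\mathbf v)_Q=0\qquad\text{for all periodic }\mathbf v\in H^1.\tag{3.6}$$
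At a frequency $\xi\ne0$, the Fourier coefficient of $D\boldsymbol\varphi_j$ is $\hat z_j(\xi)\Pi_\xi\eta_j$. Hence
$$\|D\boldsymbol\varphi_j\|_Q^2\ge g(\eta_j)\Big(\|z_j\|^2-\frac1{|Q|}\Big(\int_Qz_j\Big)^2\Big).\tag{3.7}$$
Moreover,
$$|\mathbf a\odot\xi|^2=\mu|\mathbf a|^2|\xi|^2+(\lambda+\mu)|\mathbf a\cdot\xi|^2,\tag{3.8}$$
so $z_j\mapsto\nabla\boldsymbol\varphi_j$ is a Fourier multiplier of norm at most $\mu^{-1/2}|\eta_j|$. Since $z_j\rightharpoonup0$, the correctors tend to zero weakly in $H^1(Q)$ and strongly in $L^2(Q)$.

*Step 2: localization.* Put $\boldsymbol\varphi=\sum_j\zeta_j\boldsymbol\varphi_j$. Write $P\tau_h-D\boldsymbol\varphi=D\mathbf v$, with $\mathbf v\in V^n$ orthogonal to the rigid motions in $V$. Then $D\mathbf v\rightharpoonup0$, so $\mathbf v\to0$ in $L^2$ by the Korn and Rellich theorems. Testing (3.6) with $\zeta_j\mathbf v$ gives
$$\|D\mathbf v\|^2=(\tau_h-D\boldsymbol\varphi,D\mathbf v)=\sum_j\Big[(D\boldsymbol\varphi_j,\mathbf v\odot\nabla\zeta_j)-(\boldsymbol\varphi_j\odot\nabla\zeta_j,D\mathbf v)\Big]\to0 .$$
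Therefore
$$\|P\tau_h\|^2=(\tau_h,D\boldsymbol\varphi)+o(1)=\sum_j\|D\boldsymbol\varphi_j\|_Q^2+o(1).$$
Since $\int z_j\to0$ and $\|z_j\|^2\to\int\psi_j^2(m_2-m^2)$, (3.7) yields (3.3).

*Step 3: the FE error.* Write $[\phi]_h=\sup_{|y|\le h}\|\phi(\cdot+y)-\phi\|_{L^2}$. The mollification $\boldsymbol\varphi'$ of $\boldsymbol\varphi$ at scale $h$ satisfies
$$\|\nabla(\boldsymbol\varphi-\boldsymbol\varphi')\|_{L^2}+h\|\nabla^2\boldsymbol\varphi'\|_{L^2}\le C[\nabla\boldsymbol\varphi]_h .$$
For small $h$, the nodal interpolant of $\boldsymbol\varphi'$ vanishes on $\partial\Omega$ and so belongs to $V_h^n$. The interpolation estimate and Step 2 give
$$\|(P-P_h)\tau_h\|^2=\operatorname{dist}(P\tau_h,E_h)^2\le C(\lambda+2\mu)[\nabla\boldsymbol\varphi]_h^2+o(1).$$
We have $\nabla\boldsymbol\varphi=\sum_j\zeta_j\nabla\boldsymbol\varphi_j+o(1)$ in $L^2$. The cutoffs are smooth and disjoint, and multipliers commute with translations. Thus
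$$[\nabla\boldsymbol\varphi]_h^2\le\mu^{-1}\sum_j|\eta_j|^2[z_j]_h^2+o(1).$$
Finally, $[\psi_jm]_h\to0$ and $[\psi_jw_h]_h^2\le\int\psi_j^2\omega_h+o(1)$. This proves (3.4). ∎

Since $E_h\subset E$, we have $\|P_h\tau\|^2=\|P\tau\|^2-\|(P-P_h)\tau\|^2$. Thus the inequality
$$\liminf\|P_h((w_h-m)\eta)\|^2\ge\int_\Omega g(\eta)(m_2-m^2)-\int_\Omega\Lambda|\eta|^2\qquad\forall\,\eta\in L^2(\Omega;\mathbb S)\tag{3.9}$$
always holds with $\Lambda=C_0\overline\omega$. In Section 3.7 we obtain it with an explicit $\Lambda$.

**Proposition 3.2 (Discrete Hashin–Shtrikman bound).** *Let $p\ge1$, and suppose that (3.9) holds with some $\Lambda\in L^\infty(\Omega)$. With $\eta^*$ from Lemma 3.2, put*
$$e_h=P_h(e^\circ+w_h\eta^*),\qquad\Delta_h=(1-k(\tilde\rho_h))e_h-w_h\eta^* .$$
*Then*
$$\liminf\big(J_h(\tilde\rho_h)-\|\Delta_h\|^2\big)\ge J^{\rm rel}(\theta)+\int_\Omega(\overline S-\Lambda)|\eta^*|^2 .\tag{3.10}$$

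*Proof.* For $0<k<1$ and $e,\tau\in\mathbb S$,
$$-k|e|^2=-|e|^2+2\langle\tau,e\rangle-\frac{|\tau|^2}{1-k}+\frac{|(1-k)e-\tau|^2}{1-k}.\tag{3.11}$$
The identity also holds for $k=1$ and $\tau=0$ if both quotients are read as zero. Use $e_h$ as a competitor in the definition of $J_h$, and apply (3.11) with $\tau=w_h\eta^*$. Since $(e^\circ+w_h\eta^*,e_h)=\|e_h\|^2$, we obtain
$$J_h(\tilde\rho_h)\ge\|e_h\|^2-\int_\Omega\frac{\kappa w_h^2}{1-\tilde\rho_h^{\,p}}|\eta^*|^2+\|\Delta_h\|^2 .$$
By the definition of $S$, the weight in the integral converges weakly-$*$ to $\kappa m-t(m-m_2)-\overline S$.

Next, $P_h(e^\circ+m\eta^*)$ converges strongly and $(w_h-m)\eta^*\rightharpoonup0$. Hence
$$\|e_h\|^2=\|P(e^\circ+m\eta^*)\|^2+\|P_h((w_h-m)\eta^*)\|^2+o(1).$$
Insert (3.9) and (3.2), and use $m_2-m^2-m\theta=m_2-m$. The left side of (3.10) is then at least
$$J^{\rm rel}(\theta)+\int_\Omega\big(t|\eta^*|^2-g(\eta^*)\big)(m-m_2)+\int_\Omega(\overline S-\Lambda)|\eta^*|^2 .$$
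The middle integral is nonnegative. ∎

**Definition 3.2.** A sequence of densities is *stable* if, along every subsequence satisfying (3.1), there are $C,\delta>0$ such that $\overline\omega\le C\overline G$ and (3.9) holds with some $\Lambda\le(1-\delta)\overline S$.

**Proposition 3.3.** *Let $p\ge p^*$. Every stable sequence satisfies (i) of Theorem 3.1. Suppose also that $\int_\Omega\tilde\rho_h\le\gamma|\Omega|$ and $\limsup J_h(\tilde\rho_h)\le J^*$. Then $J_h(\tilde\rho_h)\to J^*$, and the conclusions of (iii) and (iv) hold.*

*Proof.* It suffices to argue along subsequences satisfying (3.1). Lemma 3.1 gives $\overline S-\Lambda\ge\delta\overline S\ge\delta c_0\overline G\ge0$, so (i) follows from (3.10).

Under the additional hypotheses, (2.3) and (3.10) force
$$J_h(\tilde\rho_h)\to J^{\rm rel}(\theta)=J^*,\qquad\|\Delta_h\|\to0,\qquad\overline G\,|\eta^*|^2=0\ \text{ a.e.}$$
By stability, $\overline\omega|\eta^*|^2=0$ as well. Thus (3.4) gives $(P-P_h)(e^\circ+w_h\eta^*)\to0$.

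The field $\sigma_h=P(e^\circ+w_h\eta^*)-w_h\eta^*$ is in exact equilibrium, that is, $P\sigma_h=e^\circ$. Moreover,
$$k(\tilde\rho_h)e_h-\sigma_h=-(P-P_h)(e^\circ+w_h\eta^*)-\Delta_h\to0 .$$
By (2.2), $\|e(\tilde\rho_h)-e_h\|\to0$. Since $e_h\in E_h$, Céa's lemma gives $\|D\mathbf u_h-e_h\|\to0$.

To treat the rounded design, write $k(\chi_h)-k(\tilde\rho_h)=a_h(1-k(\tilde\rho_h))$. Here $a_h=1$ where $\tilde\rho_h>1/2$, and $a_h=-\tilde\rho_h^{\,p}/(1-\tilde\rho_h^{\,p})$ elsewhere. Thus $|a_h|\le\min(1,2\tilde\rho_h)$, and
$$\|(k(\chi_h)-k(\tilde\rho_h))e_h\|\le\|\Delta_h\|+2\Big(\int_\Omega G(\tilde\rho_h)|\eta^*|^2\Big)^{1/2}\to0 .$$
A second application of (2.2) gives $\|e(\chi_h)-e_h\|\to0$. Hence $\|e(\chi_h)-D\mathbf u_h\|\to0$, and
$$J(\chi_h)-J_h(\tilde\rho_h)=(e^\circ,e(\chi_h)-D\mathbf u_h)\to0 .$$
This proves (iii).

If $J^*>J(1)$, Lemma 3.2 shows that $\overline G=0$ on $\{\theta>0\}$. Since $\overline G\le\theta$, it vanishes a.e., and so does $\overline\omega$. The inequality $|\tilde\rho_h-\chi_h|\le2G(\tilde\rho_h)^{1/2}$ completes the proof of (iv). ∎

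### 3.6 FE analysis: general meshes

*Proof of Theorem 3.1.* By Proposition 2.1, $c_0$ has a positive lower bound depending only on $d$ and $\lambda/\mu$. Choose $R_0\ge R_1$ with $C_0C_1R_0^{-2}\le c_0/2$. Lemmas 3.3 and 3.1 give
$$\Lambda=C_0\overline\omega\le\tfrac12c_0\overline G\le\tfrac12\overline S .$$
Thus every sequence of filtered densities is stable. Lemma 3.4 and Proposition 3.3 give (i)–(iv). ∎

*Proof of Corollary 3.1.* (a) Interpolate the smooth density used in the proof of Lemma 3.4. Its penalty tends to zero, so the minimal values have upper limit at most $J^*$. For the minimizers and every $\Omega'\Subset\Omega$, quasi-uniformity gives
$$\int_{\Omega'}\omega_h^{q/2}\le Ch^q\|\nabla\rho_h\|_{L^q}^q\le Ch^q/\beta_h\to0 .$$
Hence $\overline\omega=0$, the sequence is stable, and Proposition 3.3 applies.

(b) The compliance decreases with $\varepsilon$. Therefore $\liminf J_h^*(\varepsilon_h)\ge J^*(\varepsilon)$ for each fixed $\varepsilon$.

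Conversely, let $\chi$ be admissible in (BW). Put $s=\gamma/(\gamma+\varepsilon^{1/p})$ and $\rho=s\max(\chi,\varepsilon^{1/p})$. Then $\int\rho<\gamma|\Omega|$ and $\rho^p=s^p(\varepsilon+(1-\varepsilon)\chi)$. Approximate $\rho$ in $L^1$ by smooth densities with the same positive lower bound, and argue as in Lemma 3.4. This gives $\limsup J_h^*(\varepsilon_h)\le s^{-p}J^*(\varepsilon)$. Now let $\varepsilon\to0$. ∎

### 3.7 FE analysis: the standard scheme

*Proof of Theorem 3.2.* Here $t=(1+\nu)/2\le0.65$, so $p\ge p^*$. By Lemma 3.4 and Proposition 3.3, it suffices to show that every sequence of filtered densities is stable.

Put $v_h=1-\rho_h$. Away from $\partial\Omega$,
$$w_h=f*v_h:=\sum_{\alpha\in\{-1,0,1\}^2}f_\alpha\,v_h(\cdot+h_0\alpha).$$
With $Z=9.5-4\sqrt2$, the central, edge and corner weights are
$$f_0=\frac{1.5}Z,\qquad f_1=\frac{0.5}Z,\qquad f_2=\frac{1.5-\sqrt2}Z .$$
They satisfy
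$$f_0+2f_1<\tfrac23,\qquad f_1+2f_2>0.1747,\qquad f_2<0.0224,\qquad H_0:=\sum_\alpha f_\alpha^2>0.222 .$$

*Step 1: $\overline\omega\le C\overline G$.* The values $w\le w'$ of $w_h$ on two interior cells sharing an edge differ by at most $f_0+2f_1<2/3$. If $w'\le5/6$, then $(w'-w)^2\le6w'^2(1-w')$. Otherwise $w\ge1/6$, and $(w'-w)^2\le36w^2(1-w)$. Chaining across edges bounds $\omega_h(x)$ by a constant times the sum of $G(\tilde\rho_h)$ over a fixed block of cells around $x$. The claim follows on taking weak limits.

*Step 2: the discrete symbol.* It suffices to prove (3.9) for $\eta$ of the form (3.5). Take $Q$ with integer vertices. Let $z_j$ now be the cellwise average of $\psi_j(w_h-m)$, which changes it by $o(1)$ in $L^2$. Let $\boldsymbol\varphi_j$ solve (3.6) in the periodic bilinear space. As before, $\boldsymbol\varphi_j\to0$ weakly in $H^1$ and strongly in $L^2$.

Let $I_h$ be nodal interpolation. An inverse estimate gives
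$$\|\nabla I_h(\zeta_j\boldsymbol\varphi_j)-\zeta_j(x_K)\nabla\boldsymbol\varphi_j\|_{L^2(K)}\le C\|\boldsymbol\varphi_j\|_{L^2(K)} .$$
Insert $\boldsymbol\varphi=\sum_jI_h(\zeta_j\boldsymbol\varphi_j)$ into $\|P_h\tau_h\|^2\ge2(\tau_h,D\boldsymbol\varphi)-\|D\boldsymbol\varphi\|^2$. This yields
$$\|P_h\tau_h\|^2\ge\sum_j\|D\boldsymbol\varphi_j\|_Q^2+o(1).\tag{3.12}$$

Fix $j$, and write $\psi$, $z$ and $\sigma$ for $\psi_j$, $z_j$ and the stress of $\eta_j$ defined in (2.4). Use the discrete Fourier transform with frequencies $\vartheta\in(-\pi,\pi]^2$, normalized so that $\|z\|^2=\sum_\vartheta|\hat z|^2$. Set
$$s_i=4\sin^2\tfrac{\vartheta_i}2,\qquad\xi=2\big(\sin\tfrac{\vartheta_1}2\cos\tfrac{\vartheta_2}2,\ \cos\tfrac{\vartheta_1}2\sin\tfrac{\vartheta_2}2\big).$$
Then $|\xi|^2=s_1+s_2-\frac12s_1s_2$.

Consider the bilinear field with nodal values $h_0\mathbf a\,e^{\mathrm i\vartheta\cdot\alpha}$, $\alpha\in\mathbb Z^2$. In local cell coordinates $y\in[-\frac12,\frac12]^2$, its strain is, up to a phase,
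$$\mathrm i\,\mathbf a\odot\xi\pm\sqrt{s_1s_2}\,\big(y_2\,\mathbf a\odot\mathbf e_1+y_1\,\mathbf a\odot\mathbf e_2\big).$$
The three terms are orthogonal on the cell. By (3.8), the mean energy is
$$|\mathbf a\odot\xi|^2+\frac{\lambda+3\mu}{12}s_1s_2|\mathbf a|^2\le(\lambda+2\mu)\big(|\xi|^2+c\,s_1s_2\big)|\mathbf a|^2,\qquad c=\frac{3-\nu}{24}.$$
The piecewise constant field $z\eta_j$ pairs only with the first term, through $\mathbf a\cdot\sigma\xi$. Maximizing over $\mathbf a$ at each frequency and using (2.4), we obtain
$$\|D\boldsymbol\varphi_j\|_Q^2\ge g(\eta_j)\sum_{\vartheta\ne0}(1-\ell)|\hat z|^2,\qquad\ell(\vartheta)=\frac{c\,s_1s_2}{|\xi|^2+c\,s_1s_2}.\tag{3.13}$$
We put $\ell(0)=0$. With $X=\sqrt{s_1s_2}\in[0,4]$, we have $|\xi|^2\ge2X-X^2/2$, so
$$\ell\le\frac{cX}{2-(\frac12-c)X}\le\frac X4\le\frac{s_1+s_2}8 .\tag{3.14}$$

*Step 3: the surplus in Fourier variables.* Let $Y=\psi_hv_h$, where $\psi_h$ is the cellwise average of $\psi$. Then $z=f*Y-(\psi m)_h+O(h)$ in $L^2$, where $(\psi m)_h$ is again a cellwise average. By (3.14), the seminorm $(\sum\ell|\hat z|^2)^{1/2}$ is bounded by $C[z]_h$. It therefore tends to zero on the strongly convergent sequence $(\psi m)_h$. Hence
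$$\sum\ell|\hat z|^2=\sum\ell\hat f^2|\hat Y|^2+o(1),\qquad\hat f=1-(f_1+2f_2)(s_1+s_2)+f_2s_1s_2 .\tag{3.15}$$

Since $w_h\ge f*(v_h^2)$,
$$\int\psi^2w_h(1-w_h)\ge\|Y\|^2-\|f*Y\|^2+o(1)=\sum(1-\hat f^2)|\hat Y|^2+o(1).\tag{3.16}$$
Next, expand $G(\tilde\rho_h)=(f*v_h)^2\,(f*(1-v_h))$ and keep only the diagonal terms of the square. After translating,
$$\int\psi^2G(\tilde\rho_h)\ge\sum_\alpha M_\alpha\int\psi^2v_h^2\big(1-v_h(\cdot+h_0\alpha)\big)+o(1),\qquad M_\alpha=\sum_{\alpha'}f_{\alpha'}^2f_{\alpha'+\alpha}.$$
We have $M_{-\alpha}=M_\alpha$, and $v^2(1-v')+v'^2(1-v)\ge(v-v')^2$ for $v,v'\in[0,1]$. Pairing $\alpha$ with $-\alpha$ bounds the sum below by $\frac12\sum_\alpha M_\alpha\|Y-Y(\cdot+h_0\alpha)\|^2+o(1)$. Also $\sum_\alpha M_\alpha=H_0$ and $|\sum_\alpha M_\alpha\cos(\vartheta\cdot\alpha)|\le H_0|\hat f|$. Therefore
$$\int\psi^2G(\tilde\rho_h)\ge H_0\sum(1-|\hat f|)|\hat Y|^2+o(1).\tag{3.17}$$

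*Step 4: a trigonometric inequality.* We claim that, for all $\vartheta$,
$$t\,\ell\,\hat f^2\le\frac{49}{50}\Big[\frac{1-\hat f^2}{60}+\frac{H_0}3(1-|\hat f|)\Big].\tag{3.18}$$
The function $\hat f$ is bilinear in $(s_1,s_2)\in[0,4]^2$, and its values at the corners show that $\hat f\ge-0.041$. If $\hat f\le0$, the left side of (3.18) is below $0.002$ and the right side exceeds $0.06$.

Now let $\hat f>0$. For $0\le\nu\le0.3$ we have $c\ge0.1125$ and $tc=(1+\nu)(3-\nu)/48\le0.073125$. Thus (3.14) and $s_1+s_2\ge2X$ give
$$t\ell\le\frac{0.0366\,X}{1-X/5},\qquad1-\hat f\ge0.349\,X\Big(1-\frac X{15}\Big).$$
Since $(1-X/15)(1+0.149X)\ge1$ on $[0,4]$, the second inequality implies $\hat f\le(1-X/15)(1-X/5)$. Consequently,
$$t\ell\hat f\le0.0366\,X\Big(1-\frac X{15}\Big)\le0.105\,(1-\hat f).$$
The bracket in (3.18) is at least $(\frac1{30}+\frac{0.222}3)\hat f(1-\hat f)\ge0.1073\,\hat f(1-\hat f)$. As $0.105<\frac{49}{50}\cdot0.1073$, the claim follows.

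*Step 5: conclusion.* Combine (3.12), (3.13) and (3.15)–(3.18), using $g(\eta_j)\le t|\eta_j|^2$ and $\hat z(0)\to0$. This proves (3.9) with
$$\Lambda=\frac{49}{50}\Big[\frac{m-m_2}{60}+\frac{\overline G}3\Big].$$
Since $\frac23-t\ge\frac1{60}$, Lemma 3.1 gives $\Lambda\le\frac{49}{50}\overline S$. The sequence is therefore stable. ∎

### 3.8 FE analysis: sharpness

*Proof of Theorem 3.3.* We first bound $J^*$ from below. Let $\chi$ be admissible in (BW), put $w=1-\chi$, and let $m\ge1-\gamma$ be the mean of $w$. Using (3.11) with $\tau=sw\eta_0$, $s\in\mathbb R$, gives
$$J(\chi)\ge\|P(\eta_0+sw\eta_0)\|^2-\kappa s^2m|\Omega| .$$
Constants belong to $E$, so the first term equals $(1+sm)^2|\Omega|+s^2\|P((w-m)\eta_0)\|^2$.

The function $z=(w-m)\mathbf 1_\Omega$ has mean zero. The restriction to $\Omega$ of its periodic corrector $\boldsymbol\varphi$ belongs to $V^n$. By (3.6) and (3.7),
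$$\|P(z\eta_0)\|^2\ge2(z\eta_0,D\boldsymbol\varphi)-\|D\boldsymbol\varphi\|_Q^2\ge t\,m(1-m)|\Omega| .$$
Maximizing over $s$ gives $J(\chi)\ge|\Omega|/b(1-m)$, where
$$b(\theta)=1-\frac{1-\theta}{\kappa-\theta t}.$$
Since $b$ is increasing, we recover the Hashin–Shtrikman bound $J^*\ge|\Omega|/b(\gamma)$.

(a) The filter preserves constants, so $J_h^*\le J(\gamma)=|\Omega|/k(\gamma)$. We have
$$k(1)=b(1)=1,\qquad k'(1)=p/\kappa,\qquad b'(1)=p^*/\kappa .$$
If $p<p^*$, then $k(\gamma)>b(\gamma)$ for $\gamma$ close to $1$. This proves the first assertion.

Suppose that $\int\tilde\rho_h(1-\tilde\rho_h)\to0$ along a subsequence of an asymptotically optimal sequence. Then $\overline S=\overline G=0$, and $\overline\omega=0$ by Lemma 3.3. Proposition 3.2 and (2.3) give $\liminf J_h(\tilde\rho_h)\ge J^*$ along that subsequence, a contradiction.

(b) Let $\chi$ be a checkerboard with at most half of the cells solid. Put $\bar k=(1+\varepsilon)/2$ and $\sigma=k(\chi)\eta_0/\bar k$. Then $\sigma-\eta_0$ is a fixed multiple of $(2\chi-1)\eta_0$.

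For a bilinear function, $\int_K\partial_iv$ equals $h_0/2$ times the sum of the increments of $v$ along the two edges of $K$ parallel to $\mathbf e_i$. Each interior edge belongs to two cells of opposite color. Thus only boundary edges contribute to $\int(2\chi-1)\partial_iv$. The Cauchy–Schwarz and Korn inequalities give
$$|(\sigma-\eta_0,D\mathbf v)|\le Ch^{1/2}\|D\mathbf v\|\qquad\text{for all }\mathbf v\in V_h^n .$$
Hence
$$J_h(\chi)\le\int_\Omega\frac{|\sigma|^2}{k(\chi)}+O(h^{1/2})\le\frac{|\Omega|}{\bar k}+O(h^{1/2}).$$
Finally, $b(1/2)=1-1/(2\kappa-t)<\bar k$, because $t>0$. ∎

## 4 Conclusions and future directions

We have shown that the filtered FE SIMP method converges to the black-and-white compliance problem for all data precisely when $p\ge p^*$. The filter need not be resolved by the mesh: a fixed stencil suffices, and for the standard planar scheme a $3\times3$ stencil is enough. Several questions remain.

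**Local minimizers.** The lower bound (i) holds for all designs, including local minimizers. Statements (iii) and (iv) require asymptotic global optimality. We do not prove that any particular optimization algorithm achieves it.

**Rates of convergence.** Our results give no rate for $J_h^*\to J^*$. A rate appears to require quantitative information on the relaxed minimizers.

**The smallest filter.** The constant $R_0$ is not explicit on general meshes. On square grids, inequality (3.18) is a sufficient test that can be applied to other symmetric stencils. We have verified it only for the radius of $1.5$ elements, and the smallest admissible radius is unknown.

## Appendix A. Supplementary proofs

*Proof of Proposition 2.1.* Let $n=1$ and $|\xi|=1$. By (3.8),
$$|\Pi_\xi\eta|^2=\max_{\mathbf a}\big\{2\mathbf a\cdot\sigma\xi-\mu|\mathbf a|^2-(\lambda+\mu)(\mathbf a\cdot\xi)^2\big\}\ge\frac{|\sigma\xi|^2}{\lambda+2\mu},$$
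with equality when $\xi$ is an eigenvector of $\sigma$. This gives (2.4). Since $\lambda\ge0$,
$$|\eta|^2\ge\frac{\sigma:\sigma}{d\lambda+2\mu}\ge\frac{d\,\min_{|\xi|=1}|\sigma\xi|^2}{d\lambda+2\mu},$$
with equality for $\sigma=I$. Thus $t=t_{\rm b}$ for $n=1$, and $t\ge t_{\rm b}$ for every $n$.

The spherical average of $\Pi_\xi$ is self-adjoint and commutes with rotations. It is therefore scalar on the multiples of $I$ and on the traceless matrices. Its eigenvalue on the former is $t_{\rm b}$, and its trace is $d$. So its other eigenvalue is $t_{\rm s}$, and $t\le\max(t_{\rm b},t_{\rm s})$.

If $\eta_1,\dots,\eta_{n_d}$ is an orthonormal basis of the traceless matrices, then $\sum_i|\Pi_\xi\eta_i|^2=d-t_{\rm b}$ for every $\xi$. Hence $t\ge t_{\rm s}$ for $n\ge n_d$. The bounds $0<t_{\rm b}<1$ and $t_{\rm s}<1$ follow from the formulas. ∎

*Proof of Lemma 3.1.* The function $S$ increases with $p$, and
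$$w-\frac{w^2}{1-\rho^p}=\rho w\Big(1-\frac{\rho^{p-1}w}{1-\rho^p}\Big)\ge\rho w\Big(1-\frac{\rho^{(p-1)/2}}p\Big).$$
The inequality is $\sinh(ps)\ge p\sinh s$ with $\rho=e^{-2s}$. For $p=3$, the second assertion follows from $\kappa\ge1$.

For $p=p^*$ we have $t=\kappa(1-1/p)$, and so
$$S\ge\frac\kappa p\,\rho w\big(1-\rho^{(p-1)/2}\big)\ge\frac\kappa p\min\Big(1,\frac{p-1}2\Big)\rho w^2 .$$
Finally, $\kappa/p=\kappa-t\ge1-t$ and $\kappa(p-1)/(2p)=t/2$. ∎

*Proof of Lemma 3.2.* We have
$$-\langle B(\theta,T)e,e\rangle=\max_\eta\big\{-|e|^2+2m\langle\eta,e\rangle-m\langle(\kappa I-\theta T)\eta,\eta\rangle\big\}.$$
Thus $J(\theta,\cdot)$ is a supremum of weak-$*$ continuous affine functionals. It attains its minimum on the weak-$*$ compact convex set of $\mathcal K$-valued fields, say at $T^*$. Let $e^*$ be the corresponding strain, and put $\eta^*=(\kappa I-\theta T^*)^{-1}e^*\in L^2$.

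Differentiating $J(\theta,T^*+s(T-T^*))$ at $s=0^+$ gives
$$\int_\Omega m\theta\langle(T-T^*)\eta^*,\eta^*\rangle\ge0 .$$
Choose $T=\Pi_{\xi(x)}$, with $\xi(x)$ a measurable minimizer in the definition of $g(\eta^*(x))$. It follows that $m\theta\langle T^*\eta^*,\eta^*\rangle=m\theta g(\eta^*)$ a.e.

The equilibrium equation $P(e^*-m\eta^*)=e^\circ$ gives $e^*=P(e^\circ+m\eta^*)$ and
$$J^{\rm rel}(\theta)=(e^\circ,e^*)=\|e^*\|^2-(m\eta^*,e^*).$$
Substituting $e^*=(\kappa I-\theta T^*)\eta^*$ in the last term proves (3.2).

For the second assertion, note that the set $A=\{\theta<1,\ e^*\ne0\}$ has positive measure. Otherwise $m\eta^*=0$, so $e^*=e^\circ$ and $J^*=J(1)$.

Suppose that $A'=\{\theta>0,\ e^*=0\}$ also has positive measure. Define $\theta'=0$ on $A'$, $\theta'=\theta+\delta(1-\theta)$ on $A$, and $\theta'=\theta$ elsewhere. For small $\delta>0$, $\theta'$ satisfies the volume constraint. The tensor $B(\theta,T)$ is strictly increasing in $\theta$, and the equilibrated field $\sigma^*=B(\theta,T^*)e^*$ vanishes on $A'$. The complementary energy principle gives
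$$J(\theta',T^*)\le\int_\Omega\langle B(\theta',T^*)^{-1}\sigma^*,\sigma^*\rangle<\int_\Omega\langle B(\theta,T^*)^{-1}\sigma^*,\sigma^*\rangle=J^* .$$
This contradicts (2.3). Hence $e^*$, and with it $\eta^*$, is nonzero a.e. on $\{\theta>0\}$. ∎

*Proof of Lemma 3.3.* Fix $x$ with $\operatorname{dist}(x,\partial\Omega)>8r$, and let $U=B_{4r}(x)$. Define
$$a_K(x')=\frac{|K|f((x'-x_K)/r)}{\sum_{K'}|K'|f((x'-x_{K'})/r)},\qquad W=\sum_Ka_K\,(1-\rho_K).$$
Then $w_h=W(x_K)$ on $K$.

On $B_{6r}(x)$, the Riemann sums $\sum_K|K|f(\pm(x'-x_K)/r)$ differ from $r^d\int f$ by at most $Chr^{d-1}$. For $R_1$ large, they lie between one half of and twice $r^d\int f$. Hence $|\nabla a_K|\le C|K|r^{-d-1}$, and this gradient vanishes outside $\overline{B_r(x_K)}$. It follows that $|\nabla W|\le C/r$. After increasing $R_1$, we also have $|w_h-W|\le1/8$ on $U$.

Set
$$A_0=r^{-d}\sum_{|x_K-x|\le2r}|K|(1-\rho_K),\qquad A_1=r^{-d}\sum_{|x_K-x|\le2r}|K|\rho_K .$$
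Both numbers are at most $C$. Because $\sum_K\nabla a_K=0$, we have $|\nabla W|\le C\min(A_0,A_1)/r$ on $B_r(x)$. Therefore
$$\omega_h(x)\le CR^{-2}\min(A_0,A_1)^2 .$$
Exchanging the order of summation and using the Riemann sum bounds gives
$$\int_Uw_h\ge\tfrac14r^dA_0,\qquad\int_U(1-w_h)\ge\tfrac14r^dA_1 .$$

Since $W$ is continuous, one of three cases occurs.

- If $W=1/2$ somewhere in $U$, then $1/4\le w_h\le3/4$ on a subset of $U$ of measure at least $cr^d$. Thus $\int_UG(\tilde\rho_h)\ge cr^d$.
- If $W<1/2$ on $U$, then $G(\tilde\rho_h)\ge w_h^2/4$. Jensen's inequality gives $\int_UG(\tilde\rho_h)\ge cr^dA_0^2$.
- If $W>1/2$ on $U$, then $G(\tilde\rho_h)\ge(1-w_h)/16$. Thus $\int_UG(\tilde\rho_h)\ge cr^dA_1$.

In every case, $\omega_h(x)\le C_1R^{-2}|U|^{-1}\int_UG(\tilde\rho_h)$. Integrate against a nonnegative function in $C_c(\Omega)$ and let $h\to0$. ∎

*Proof of Lemma 3.4.* Let $\chi$ be admissible in (BW) and let $\delta>0$. By the $L^1$ continuity of $J$, there is $\rho\in C^\infty(\mathbb R^d;[0,1])$ with $\int_\Omega\rho<\gamma|\Omega|$ and $J(\rho)\le J(\chi)+\delta$. Put $\rho_K=\rho(x_K)$.

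The filter takes convex combinations of values within distance $r$, so $F_h\rho_h\to\rho$ uniformly. Thus $\rho_h$ is admissible for small $h$, and
$$J_h^*\le J(F_h\rho_h)\to J(\rho)\le J(\chi)+\delta .$$
Since $\chi$ and $\delta$ were arbitrary, the lemma follows. ∎

## References

[1] G. Allaire, *Shape Optimization by the Homogenization Method*, Springer, 2002.

[2] G. Allaire, E. Bonnetier, G. Francfort and F. Jouve, Shape optimization by the homogenization method, *Numer. Math.* 76 (1997), 27–68.

[3] G. Allaire and R. V. Kohn, Optimal bounds on the effective behavior of a mixture of two well-ordered elastic materials, *Quart. Appl. Math.* 51 (1993), 643–674.

[4] S. Amstutz, Connections between topological sensitivity analysis and material interpolation schemes in topology optimization, *Struct. Multidiscip. Optim.* 43 (2011), 755–765.

[5] E. Andreassen, A. Clausen, M. Schevenels, B. S. Lazarov and O. Sigmund, Efficient topology optimization in MATLAB using 88 lines of code, *Struct. Multidiscip. Optim.* 43 (2011), 1–16.

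[6] M. Avellaneda, Optimal bounds and microgeometries for elastic two-phase composites, *SIAM J. Appl. Math.* 47 (1987), 1216–1228.

[7] M. P. Bendsøe, Optimal shape design as a material distribution problem, *Struct. Optim.* 1 (1989), 193–202.

[8] M. P. Bendsøe and O. Sigmund, Material interpolation schemes in topology optimization, *Arch. Appl. Mech.* 69 (1999), 635–654.

[9] B. Bourdin, Filters in topology optimization, *Int. J. Numer. Methods Eng.* 50 (2001), 2143–2158.

[10] T. E. Bruns and D. A. Tortorelli, Topology optimization of non-linear elastic structures and compliant mechanisms, *Comput. Methods Appl. Mech. Eng.* 190 (2001), 3443–3459.

[11] J. Casado-Díaz, C. Castro, M. Luna-Laynez and E. Zuazua, Numerical approximation of a one-dimensional elliptic optimal design problem, *Multiscale Model. Simul.* 9 (2011), 1181–1216.

[12] A. Díaz and O. Sigmund, Checkerboard patterns in layout optimization, *Struct. Optim.* 10 (1995), 40–45.

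[13] G. A. Francfort and F. Murat, Homogenization and optimal bounds in linear elasticity, *Arch. Ration. Mech. Anal.* 94 (1986), 307–334.

[14] Z. Hashin and S. Shtrikman, A variational approach to the theory of the elastic behaviour of multiphase materials, *J. Mech. Phys. Solids* 11 (1963), 127–140.

[15] C. S. Jog and R. B. Haber, Stability of finite element models for distributed-parameter optimization and topology design, *Comput. Methods Appl. Mech. Eng.* 130 (1996), 203–226.

[16] J. M. Martínez, A note on the theoretical convergence properties of the SIMP method, *Struct. Multidiscip. Optim.* 29 (2005), 319–323.

[17] I. P. A. Papadopoulos, Numerical analysis of the SIMP model for the topology optimization problem of minimizing compliance in linear elasticity, arXiv:2211.04249.

[18] J. Petersson and O. Sigmund, Slope constrained topology optimization, *Int. J. Numer. Methods Eng.* 41 (1998), 1417–1434.

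[19] A. Rietz, Sufficiency of a finite exponent in SIMP (power law) methods, *Struct. Multidiscip. Optim.* 21 (2001), 159–163.

[20] O. Sigmund and K. Maute, Topology optimization approaches, *Struct. Multidiscip. Optim.* 48 (2013), 1031–1055.

[21] L. Tartar, H-measures, a new approach for studying homogenisation, oscillations and concentration effects in partial differential equations, *Proc. Roy. Soc. Edinburgh Sect. A* 115 (1990), 193–230.

[22] M. Tyburec, M. Stingl and S. Ma, Towards realizable free material optimization via energy bound hierarchy, arXiv:2602.23180.
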